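\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ra}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title[Stability versus Hyperlinearity via a Determinant]{Hilbert--Schmidt Stability versus Hyperlinearity: an Elementary Proof of Dogon's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dogon showed that certain central extensions of a property (T) group cannot be hyperlinear if the group is flexibly HS-stable, or just weakly ucp-stable. We give a short, self-contained proof of the full theorem. It uses a positive definite function and a determinant, and needs no operator algebras, ultraproducts or cohomology. One additional step gives the version for property (T;FD) due to Dogon and Vigdorovich.
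\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A group is hyperlinear if it can be modelled by unitary matrices, up to errors that are small in the normalized Hilbert--Schmidt norm \cite{Rad}. Non-hyperlinear groups were recently announced by Alekseev, Liu and Thom \cite{ALT}. Central extensions, such as Deligne's extension of $\Sp_{2g}(\mathbb Z)$, are an older source of candidates; see \cite{CF} for a recent account. Dogon \cite{Dog} proved that many of them are indeed non-hyperlinear, provided the quotient has a weak stability property. This note gives a simpler proof of his theorem.

All groups below are countable, except for unitary groups, dual groups and $\mathbb R$. For $x\in M_d(\mathbb C)$ we write $\tau(x)=\frac1d\Tr(x)$ and $\Vert x\Vert_2=\tau(x^*x)^{1/2}$, while $\Vert x\Vert$ is the operator norm. For sequences of matrices, $x_m\approx y_m$ means that $\Vert x_m-y_m\Vert_2\to0$.

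\begin{defin}
An \textbf{asymptotic homomorphism} of a group $G$ is a sequence of maps $\varphi_m:G\to U(d_m)$ with $\varphi_m(g)\varphi_m(h)\approx\varphi_m(gh)$ for all $g,h\in G$. It is a \textbf{hyperlinear approximation} if also $\liminf_m\Vert\varphi_m(g)-1\Vert_2\geq\sqrt2$ for all $g\neq1$. A group with a hyperlinear approximation is called \textbf{hyperlinear}.
\end{defin}

\begin{defin}[Dogon \cite{Dog}; Becker and Lubotzky \cite{BL}]
A group $\Gamma$ is \textbf{weakly ucp-stable} if, for each hyperlinear approximation $\varphi_m:\Gamma\to U(d_m)$, there are unitary representations $\pi_m$ of $\Gamma$ on Hilbert spaces $\mathcal H_m$ and isometries $V_m:\mathbb C^{d_m}\to\mathcal H_m$ such that
$$\varphi_m(\gamma)\approx V_m^*\pi_m(\gamma)V_m\quad\text{for all }\gamma\in\Gamma.$$
It is \textbf{flexibly HS-stable} if this can be done for each asymptotic homomorphism, with $\mathcal H_m$ finite dimensional and $\dim\mathcal H_m/d_m\to1$.
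\end{defin}

Here is the result we reprove.

\begin{thm}[Theorems 1.3 and 1.6 in Dogon \cite{Dog}]\label{thm:main}
Let $1\to A\to G\to\Gamma\to1$ be a non-split central extension of countable groups, where $A$ is torsion-free and $\Gamma$ has property (T). Suppose that $\Gamma$ is perfect, or that $A=\mathbb Z$ and $G$ has property (T). If $\Gamma$ is weakly ucp-stable, in particular if it is flexibly HS-stable, then $G$ is not hyperlinear.
\end{thm}

We keep the strategy of \cite{Dog}, which comes from Ioana, Spaas and Wiersma \cite{ISW}. If $G$ is hyperlinear, it has approximations in which $A$ acts by any prescribed character $\chi$. For $\chi$ close to $1$ these are approximations of $\Gamma$, and one compares them with the representations supplied by stability. Two changes remove the machinery used in \cite{Dog} to carry this out.

\subsection*{A determinant in place of cohomology}
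In \cite{Dog}, the character $\chi$ must define a nontrivial class in $H^2(\Gamma,\mathbb T)$. Finding such characters takes two separate arguments (Section 7 there). One uses Borel sections and automatic continuity, and the other uses a cocycle untwisting theorem from \cite{ISW}. The contradiction then requires an invariant \emph{line} in a projective representation, which a theorem of Nicoara, Popa and Sasyk \cite{NPS} provides.

We use instead an element $z\in A\cap[G,G]$ of infinite order, which either hypothesis gives at once, and we ask that $\chi(z)$ not be a root of unity. Such characters are given by an explicit formula. An invariant subspace of \emph{any} finite dimension $k\geq1$ is now contradictory, since the determinant gives $\chi(z)^k=1$. The definition of property (T) is enough to find one.

\subsection*{A limit of numbers in place of a limit of algebras}
In \cite{Dog}, stability is recast in terms of presentations and transferred to completely positive maps into a tracial ultraproduct. These maps are then dilated inside a semifinite von Neumann algebra (Lemma 2.2 and Propositions 3.2 and 2.6 there). But at the level of matrices the dilations are already given: they are the $\pi_m$. We therefore pair $\varphi_m$ with $\pi_m$ first and take the limit afterwards. Only a sequence of bounded scalar functions has to converge.

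\medskip
The individual devices are known. Proposition \ref{prop:cut} is the matrix form of one direction of Thom's Lemma 3.4 in \cite{Thom}, which is quoted in \cite{Dog} and proved here. The pairing by left and right multiplication is taken from \cite{ISW}. Letting a representation act on Hilbert--Schmidt operators is a standard way to apply property (T); see \cite{BV}, \cite{NPS} and Serre's theorem on central extensions (Theorem 1.7.11 in \cite{BHV}). The determinant argument goes back to Schur \cite{Schur}, and determinants also obstruct stability in the operator norm (see \cite{DG}). Our contribution is to combine these so that the steps listed above are no longer needed.

\subsection*{Groups with property (T;FD)}
Dogon and Vigdorovich \cite{DV} obtained a related result under the weaker property (T;FD) of Lubotzky and Zimmer \cite{LZ}, by developing local rigidity for asymptotically projective representations. Our argument gives a short proof of this too.

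\begin{thm}[cf.\ Theorem 1.3 in \cite{DV}]\label{thm:FD}
Let $A$ be a central subgroup of $G$ such that $A\cap[G,G]$ has an element of infinite order. If $\Gamma=G/A$ has property (T;FD) and is flexibly HS-stable, then $G$ is not hyperlinear.
\end{thm}

In \cite{DV}, $A=\mathbb Z$, the abelianization of $G$ is finite, and the conclusion is that some $G/N\mathbb Z$ is not hyperlinear. This follows from Theorem \ref{thm:FD}, because each finite subset of $G$ injects into $G/N\mathbb Z$ for large $N$.

\subsection*{Outline}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}. The extra step for Theorem \ref{thm:FD} is in Section \ref{sec:FD}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Property (T) and positive definite functions}
A group $\Gamma$ has \emph{property (T)} if there are a nonempty finite set $S\subset\Gamma$ and $\kappa>0$ with the following property: if a unitary representation $\alpha$ has a unit vector $\xi$ with $\max_{s\in S}\Vert\alpha(s)\xi-\xi\Vert<\kappa$, then it has a nonzero invariant vector. We call $(S,\kappa)$ a \emph{Kazhdan pair}. Groups with property (T) have finite abelianization (Corollary 1.3.6 in \cite{BHV}). \emph{Property (T;FD)} is defined in the same way, using only finite dimensional $\alpha$.

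A function $f:G\to\mathbb C$ is \emph{positive definite} if all the matrices $(f(g_j^{-1}g_i))_{i,j}$ are positive semidefinite. If moreover $f(1)=1$, the GNS construction gives a unitary representation $\rho$ with a cyclic unit vector $\xi$ such that $f(g)=\langle\rho(g)\xi,\xi\rangle$ (Theorem C.4.10 in \cite{BHV}).

\subsection{Traces of asymptotic homomorphisms}
On sequences bounded in operator norm, the relation $\approx$ respects sums, products, tensor products, adjoints and limits of traces. In particular, an asymptotic homomorphism satisfies $\varphi_m(1)\approx1$ and $\varphi_m(g)^*\approx\varphi_m(g^{-1})$. We say that it \emph{has trace} $t:G\to\mathbb C$ if $\tau(\varphi_m(g))\to t(g)$ for all $g$.

\begin{lem}\label{lem:diag}
Let $t:G\to\mathbb C$, and let $(\varphi_{k,m})_m$ be an asymptotic homomorphism of $G$ for each $k$. Suppose that $e_k(g)=\limsup_m|\tau(\varphi_{k,m}(g))-t(g)|$ tends to $0$ for every $g$. If each $m_k$ is large enough, then $(\varphi_{k,m_k})_k$ is an asymptotic homomorphism with trace $t$.
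\end{lem}

\begin{proof}
Write $G$ as an increasing union of finite sets $F_k$. For large $m_k$, the map $\varphi_{k,m_k}$ is multiplicative on $F_k$ up to an error of $1/k$, and its trace at each $g\in F_k$ is within $e_k(g)+1/k$ of $t(g)$.
\end{proof}

The next lemma is the usual amplification trick (see \cite{Rad}).

\begin{lem}\label{lem:amp}
A hyperlinear group has an asymptotic homomorphism with trace $1_{\{1\}}$.
\end{lem}

\begin{proof}
Let $\varphi_m:G\to U(d_m)$ be a hyperlinear approximation. For $g\neq1$ we have $\limsup_m\Ra\tau(\varphi_m(g))\leq0$, and so $\limsup_m|\frac12(1+\tau(\varphi_m(g)))|\leq2^{-1/2}$. Apply Lemma \ref{lem:diag} to $\varphi_{k,m}=(\varphi_m\oplus1_{d_m})^{\otimes k}$, for which $e_k\leq2^{-k/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Both cases of the theorem follow from one criterion.

\begin{thm}\label{thm:crit}
Let $G$ be a hyperlinear group and $A$ a central subgroup such that $\Gamma=G/A$ has property (T). If $A\cap[G,G]$ contains an element $z$ of infinite order, then $\Gamma$ is not weakly ucp-stable.
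\end{thm}

We keep this notation, and fix a set-theoretic section $\sigma:\Gamma\to G$ and a Kazhdan pair $(S,\kappa)$ for $\Gamma$. Let $\widehat A$ be the compact group of characters of $A$. For $\chi\in\widehat A$, let $\chi^0:G\to\mathbb C$ be the extension of $\chi$ by zero. The first step does not use property (T).

\begin{prop}[cf.\ Lemma 3.4 in Thom \cite{Thom}]\label{prop:cut}
For each $\chi\in\widehat A$, the group $G$ has an asymptotic homomorphism with trace $\chi^0$.
\end{prop}

\begin{proof}
Fix a finite set $B\subset A$ and $\delta>0$. By Lemma \ref{lem:diag}, it suffices to find an asymptotic homomorphism whose traces tend to $0$ outside $A$ and are eventually within $\delta$ of $\chi$ on $B$. Take $(\psi_m)$ with trace $1_{\{1\}}$, by Lemma \ref{lem:amp}. We will compress it to the low eigenspaces of the positive matrices
$$x_m=\sum_{a\in B}(\psi_m(a)-\chi(a))^*(\psi_m(a)-\chi(a)).$$

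Put $x(\eta)=\sum_{a\in B}|\eta(a)-\chi(a)|^2$ for $\eta\in\widehat A$. For a polynomial $Q$, multiplying out gives finite sums with the same coefficients,
$$Q(x(\eta))=\sum_{a\in A}c_a\eta(a),\qquad Q(x_m)\approx\sum_{a\in A}c_a\psi_m(a).$$
Since $A$ is a central subgroup, the sequence $y_m=Q(x_m)$ satisfies
\begin{equation}\label{eq:central}
y_m\psi_m(g)\approx\psi_m(g)y_m\ \text{ for }g\in G,\qquad\tau(y_m\psi_m(g))\to0\ \text{ for }g\notin A.
\end{equation}
Also $\tau(Q(x_m))\to c_1=\int_{\widehat A}Q(x(\eta))\,d\eta$. Hence the eigenvalue distributions of the $x_m$, which live on $[0,4|B|]$, converge weakly to the law $\nu$ of $x$ under Haar measure.

Choose $r\in(0,\delta^2)$ with $\nu(\{r\})=0$, and let $p_m=1_{[0,r]}(x_m)$. Then $\tau(p_m)\to\nu([0,r])$. This limit is positive, because $x$ is continuous and $x(\chi)=0$. Moreover
$$\Vert p_m-Q(x_m)\Vert_2^2\longrightarrow\int|1_{[0,r]}-Q|^2\,d\nu,$$
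which is arbitrarily small for suitable $Q$. So \eqref{eq:central} also holds for $y_m=p_m$.

Regard $w_m(g)=p_m\psi_m(g)p_m$ as an operator on the range of $p_m$. As $\tau(p_m)$ has a positive limit, normalizing the trace on this range does not affect $\approx$. By \eqref{eq:central}, we have $w_m(g)w_m(h)\approx w_m(gh)$ and $w_m(g)^*w_m(g)\approx1$, and the normalized trace of $w_m(g)$ tends to $0$ for $g\notin A$. For $a\in B$,
$$\Vert w_m(a)-\chi(a)\Vert^2\leq\Vert(\psi_m(a)-\chi(a))p_m\Vert^2\leq\Vert p_mx_mp_m\Vert\leq r<\delta^2.$$
Finally, a square matrix $w$ can be written as $u|w|$ with $u$ unitary, and then $\Vert w-u\Vert_2=\Vert|w|-1\Vert_2\leq\Vert w^*w-1\Vert_2$. Thus there are unitaries $u_m(g)\approx w_m(g)$, and $(u_m)$ is as required.
\end{proof}

For a map $\varphi:G\to U(d)$, define
$$D(\varphi)=\inf_{\pi,V}\ \max_{s\in S}\Vert\varphi(\sigma(s))-V^*\pi(s)V\Vert_2,$$
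where $\pi$ runs over the unitary representations of $\Gamma$, and $V$ over the isometries from $\mathbb C^d$ into the space of $\pi$. The second step is a lower bound for $D$ that does not depend on $\chi$.

\begin{prop}\label{prop:far}
Let $\chi\in\widehat A$, and suppose that $\chi(z)$ is not a root of unity. If $\varphi_m:G\to U(d_m)$ is an asymptotic homomorphism with trace $\chi^0$, then $D(\varphi_m)\geq\kappa^2/16$ for all large $m$.
\end{prop}

\begin{proof}
Otherwise, pass to a subsequence with $D(\varphi_m)<\kappa^2/16$, and choose $\pi_m$ and $V_m:\mathbb C^{d_m}\to\mathcal H_m$ witnessing this. View $\pi_m$ as a representation of $G$ that is trivial on $A$. Along a further subsequence, the limit
$$f(g)=\lim_m\tau\big(V_m^*\pi_m(g)V_m\,\varphi_m(g)^*\big)$$
exists for all $g\in G$. We have $|f|\leq1$ and $f|_A=\overline\chi$. By Cauchy--Schwarz, $|1-f(\sigma(s))|\leq\kappa^2/16$ for $s\in S$.

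The function $f$ is positive definite. Indeed, give the space of linear maps $\mathbb C^{d_m}\to\mathcal H_m$ the inner product $\langle X,Y\rangle=\tau(Y^*X)$, and put $X_m(g)=\pi_m(g)V_m\varphi_m(g)^*$. Then
$$\langle X_m(g),X_m(h)\rangle=\tau\big(V_m^*\pi_m(h^{-1}g)V_m\,\varphi_m(g)^*\varphi_m(h)\big)\longrightarrow f(h^{-1}g),$$
so each matrix $(f(g_j^{-1}g_i))$ is a limit of Gram matrices. Let $(\rho,\xi)$ be given by the GNS construction. For $a\in A$ we have $|f(a)|=1$, which forces $\rho(a)\xi=\overline{\chi(a)}\xi$. As $a$ is central and $\xi$ is cyclic, $\rho(a)$ is the scalar $\overline{\chi(a)}$.

Conjugation by $\rho$ is therefore a unitary representation of $\Gamma$ on the Hilbert--Schmidt operators, with their usual unnormalized norm. Let $E$ be the projection onto $\mathbb C\xi$. For $g\in\sigma(S)$,
\begin{equation}\label{eq:almost}
\Vert\rho(g)E\rho(g)^*-E\Vert_{\mathrm{HS}}^2=2-2|f(g)|^2\leq4|1-f(g)|\leq\kappa^2/4.
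\end{equation}
By property (T), some nonzero Hilbert--Schmidt operator $T$ commutes with $\rho(G)$. The compact operator $T^*T$ has a positive eigenvalue. Its eigenspace $\mathcal L$ is $\rho$-invariant and of finite dimension $k\geq1$. Since $z\in[G,G]$,
$$1=\det\big(\rho(z)|_{\mathcal L}\big)=\overline{\chi(z)}^{\,k},$$
contrary to the assumption on $\chi$.
\end{proof}

It remains to let $\chi$ tend to the trivial character.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
As $z$ has infinite order and $\mathbb R$ is divisible, there is a homomorphism $\ell:A\to\mathbb R$ with $\ell(z)=1$. Set $\chi_k=e^{i\ell/k}$. Then $\chi_k^0\to1_A$ pointwise, and $\chi_k(z)=e^{i/k}$ is never a root of unity. Proposition \ref{prop:cut} gives an asymptotic homomorphism with trace $\chi_k^0$ for each $k$. By Lemma \ref{lem:diag} and Proposition \ref{prop:far}, taking a late enough term from each gives an asymptotic homomorphism $(\varphi_k)$ of $G$ with trace $1_A$ and with $D(\varphi_k)\geq\kappa^2/16$ for all $k$.

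Now $\Vert\varphi_k(g)-1\Vert_2^2=2-2\Ra\tau(\varphi_k(g))$ tends to $0$ for $g\in A$, and to $2$ for $g\notin A$. Since $\sigma$ is multiplicative modulo $A$, it follows that $(\varphi_k\circ\sigma)$ is a hyperlinear approximation of $\Gamma$. If $\Gamma$ were weakly ucp-stable, we would have $D(\varphi_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $A$ is torsion-free, Theorem \ref{thm:crit} reduces us to showing that $A\cap[G,G]$ is nontrivial. Suppose it is trivial. If $\Gamma$ is perfect, then $[G,G]$ maps isomorphically onto $\Gamma$, so the extension splits. If $A=\mathbb Z$ and $G$ has property (T), then $\mathbb Z$ embeds in the finite group $G/[G,G]$. Both are impossible.
\end{proof}

\section{Groups with property (T;FD)}\label{sec:FD}

In the proof of Theorem \ref{thm:crit}, property (T) served only to produce the operator $T$. Following an idea of \cite{DV}, we can produce it from (T;FD) by applying stability once more.

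\begin{proof}[Proof of Theorem \ref{thm:FD}]
Suppose that $G$ is hyperlinear. Take $(S,\kappa)$ from the definition of (T;FD), and allow only finite dimensional $\pi$ in the definition of $D$. Flexible HS-stability still gives $D(\varphi_k)\to0$ at the end of the proof of Theorem \ref{thm:crit}. So it suffices to find $T$ in the proof of Proposition \ref{prop:far}, whose notation we keep.

For $a\in A$ we have $\tau(\varphi_m(a))\to\chi(a)$, and hence $\varphi_m(a)\approx\chi(a)$. Thus $\Phi_m=(\varphi_m\otimes\overline{\varphi_m})\circ\sigma$ is an asymptotic homomorphism of $\Gamma$. By stability, $\Phi_m(\gamma)\approx W_m^*\theta_m(\gamma)W_m$ for some finite dimensional unitary representations $\theta_m$ and isometries $W_m$. Consider the finite dimensional unitary representations
$$\alpha_m(\gamma)Y=(\pi_m\otimes\overline{\pi_m})(\gamma)\,Y\,\theta_m(\gamma)^*$$
on rectangular matrices with the unnormalized Hilbert--Schmidt norm. The unit vectors $Y_m=d_m^{-1}(V_m\otimes\overline{V_m})W_m^*$ satisfy
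$$\langle\alpha_m(\gamma)Y_m,Y_m\rangle=\tau\Big(\big(V_m^*\pi_m(\gamma)V_m\otimes\overline{V_m^*\pi_m(\gamma)V_m}\big)\,W_m^*\theta_m(\gamma)^*W_m\Big)\longrightarrow|f(\sigma(\gamma))|^2.$$
Applying (T;FD) to the orthogonal complement of the invariant vectors of $\alpha_m$ gives
$$\Vert\alpha_m(\gamma)Y_m-Y_m\Vert_{\mathrm{HS}}^2\leq\frac4{\kappa^2}\max_{s\in S}\Vert\alpha_m(s)Y_m-Y_m\Vert_{\mathrm{HS}}^2\quad\text{for all }\gamma\in\Gamma.$$
Letting $m\to\infty$ and using \eqref{eq:almost}, we get $2-2|f(\sigma(\gamma))|^2\leq1$. Hence $\Tr(\rho(g)E\rho(g)^*E)=|f(g)|^2\geq1/2$ for all $g\in G$. The element of least norm in the closed convex hull of $\{\rho(g)E\rho(g)^*:g\in G\}$ is therefore nonzero. Being unique, it commutes with $\rho(G)$, and we take it as $T$.
\end{proof}

\end{document}
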